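# Short Products in Finite Matrix Monoids Using the Geometry of Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition matrices of a diamond-free automaton generate a finite monoid, and so do those of a minimal weighted automaton with finitely many values. We show that every element of a finite monoid of rational $n\times n$ matrices is a product of at most $n^{5n+o(n)}$ generators, for any generating set. The best previous bound was $2^{O(n^2\log n)}$, and no bound below $2^n$ is possible. The proof replaces sets of states by short lattice vectors and inscribed ellipsoids. We also show that the maximum size of such a monoid grows polynomially in the number of generators, with exponent $2^{\Theta(n)}$.

## 1 Introduction

How long does a word have to be in order to induce a given transition matrix? Suppose that each letter $a$ of an alphabet $\Sigma$ has a matrix $M(a)\in\mathbb Q^{n\times n}$, and that the products $M(w)$, for $w\in\Sigma^*$, form a finite set. The *diameter* is the least number $L$ such that words of length at most $L$ already yield all these products. The set can be arbitrarily large, even for $n=2$. Nevertheless, the diameter is bounded by a function of $n$ alone [2]. This function is at least exponential.

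**Example 1.** For $n\ge2$ and $1\le i<n$, define $M(a_i)$ by
$$(x_1,\dots,x_n)\,M(a_i)=(x_1,\dots,x_{i-1},\,0,\,x_i,\dots,x_i,\,x_n+x_i).$$
Start from a unit vector and read $x_1\cdots x_{n-1}$ as a binary number. No letter increases this number, and every letter that increments $x_n$ decreases it. So the monoid is finite. Always choosing $i$ as the position of the last bit $1$ decrements the number by exactly one. Hence the top right entry of $M(w)$ can reach $2^{n-2}$, and this takes $2^{n-2}$ letters.

For nonnegative integer matrices, Weber and Seidl [17] gave an example with the same lower bound and proved the upper bound $O(n!)$. Their result covers unambiguous automata without diamonds. For deterministic automata, Panteleev [10] showed that the diameter can be $2^{n+\Theta(\sqrt{n\log n})}$.

Kiefer and Widdershoven [6] analysed unambiguous automata through their matrix semigroups. Building on Protasov and Voynov [11], they replaced a set of states, the cut, by a vector that may have negative entries. They later allowed negative weights in the automaton itself [7]. In that setting one loses the paths and the sets of states, but the transition monoid of a minimal automaton remains finite. The same holds for every minimal weighted automaton with finitely many values [8].

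For these monoids the known bounds are much weaker. Bumpus, Haase, Kiefer, Stoienescu and Tanner [2] proved that the diameter is $2^{O(n^2\log n)}$. Kiefer and Ryzhikov [5] showed that an *irreducible* finite monoid has at most $3^{n^2}$ elements, which also bounds its diameter; see [15] for a short proof. They record that no lower bound on the diameter better than Panteleev's is known. Counting elements cannot remove the quadratic exponent, because there are irreducible examples with $3^{\lfloor n^2/4\rfloor}$ elements [5].

We prove that the diameter is $2^{O(n\log n)}$ for all finite monoids of rational matrices. This determines the exponent up to a factor of $\log n$. The proof has two parts.

The first part removes reducibility. Bring the matrices into block triangular form with irreducible diagonal blocks. We show that in any word one can mark at most $9^n$ letters so that the factors between them matter only through their diagonal blocks. Comparing prefixes and suffixes in this way is the idea of the kernel category of Rhodes and Tilson [12], which Steinberg [14] applied to matrix semigroups. We obtain a single-exponential bound by following just one short row vector and one short column vector at a time.

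The second part treats the diagonal. As in [2], we use induction on the rank. As in Schützenberger's argument [13], we use that traces are small integers. In a finite group of rational $\rho\times\rho$ matrices, only the identity has trace $\rho$. So a polynomial of degree $2\rho$ singles out any given element, and linear algebra then provides a short word for it. Outside groups this test fails.

**Example 2.** Consider the maps
$$F=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad G=\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
from the plane with the $\ell_1$-norm to the plane with the $\ell_\infty$-norm. Both preserve $\mathbb Z^2$, and neither increases norms. The trace of $GF^{-1}$ is $2$, although $G\ne F$. Observe that the largest ellipse in the unit ball has area $\pi/2$ in the source and area $\pi$ in the target.

Our key observation is that such growth is the only obstacle. The trace test is exact whenever the volume of the largest inscribed ellipsoid grows by a factor of at most $1+\frac1{40n}$. At a fixed rank, it can grow by that factor only $O(n^2\log n)$ times. Each step of the induction therefore costs a polynomial factor, whereas in [2] it costs an exponential one.

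Section 3 contains the results. Section 3.1 constructs the short vectors, and Sections 3.2 and 3.3 carry out the two parts of the proof. Section 3.4 derives bounds on the size of finite monoids and on witnesses of infiniteness. Section 4 discusses what remains open. Two proofs are deferred to the appendix.

## 2 Preliminaries

**Words and monoids.** Let $\Sigma$ be a finite alphabet and $M:\Sigma^*\to\mathbb Q^{n\times n}$ a monoid morphism. We call $M$ *finite* if $M(\Sigma^*)$ is finite. The *rank* of a word $w$ is the rank of $M(w)$. Its *depth* is the least length of a word $w'$ with $M(w')=M(w)$. The *diameter* $\operatorname{diam}(M)$ is the maximum depth. Vectors are row vectors unless we say otherwise, and linear maps are composed from left to right.

**Block triangular form.** A morphism is *irreducible* if its matrices have no common invariant subspace other than $\{0\}$ and the whole rational space. After a change of basis, which does not affect depths, all $M(w)$ are block upper triangular, and the diagonal blocks are irreducible morphisms $M_1,\dots,M_\ell$ of dimensions $d_1,\dots,d_\ell$. We assume this form throughout. We write $\widehat M=M_1\oplus\dots\oplus M_\ell$ for the *diagonal* of $M$.

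**Torsion.** A matrix is *torsion* if it has finitely many distinct powers. Its eigenvalues are then zero or roots of unity. So a rational torsion matrix of rank $\rho$ has an integer trace in $[-\rho,\rho]$.

**Lemma 3.** *Let $E$ be idempotent and let $N=ENE$ be nilpotent. If $E+N$ is torsion, then $N=0$.*

*Proof.* On the row space of $E$, the matrix $E+N$ is unipotent, hence invertible, hence of finite order. So it is diagonalisable over $\mathbb C$ there, and thus it is the identity there. This gives $N=EN=0$. ∎

**Polynomials.** Put $R=\binom{n^2+3n}{3n}$, so that $R\le(n+3)^{3n}$. The following lemma is the usual span argument for weighted automata (see, e.g., [16]) applied to monomials. It does not require $M$ to be finite. The proof is in Appendix A.1.

**Lemma 4.** *Let $\theta$ be a polynomial of degree at most $3n$ in the entries of an $n\times n$ matrix. If $\theta(M(v))\neq0$ holds for some word $v$, then it holds for a word of length less than $R$.*

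**Lattices and ellipsoids.** Ellipsoids are centred at the origin. Let $B$ be a convex body in a real space of dimension $\rho$, with $B=-B$. We use two classical theorems.

- *John's theorem* [4]: $B$ contains an ellipsoid $\mathcal E$ of maximum volume, and $B\subseteq\sqrt\rho\,\mathcal E$.
- *Minkowski's theorem* [3]: if the interior of $B$ contains no nonzero point of a full-rank lattice, then the volume of $B$ is at most $2^\rho$ times the covolume of the lattice.

## 3 Length Bounds

Our main result is the following.

**Theorem 5.** *Every finite morphism $M:\Sigma^*\to\mathbb Q^{n\times n}$ has diameter at most $n^{5n+o(n)}$. The bound depends neither on $\Sigma$ nor on the entries of the matrices.*

We prove it at the end of Section 3.3. Until then, $M$ is finite.

### 3.1 Short Vectors

An irreducible block has a small invariant set of vectors, which will take the place of a set of states.

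**Lemma 6.** *For each block $M_j$ there are a full-rank lattice $\Lambda_j\subseteq\mathbb Q^{d_j}$ and a norm $|\cdot|$ on $\mathbb R^{d_j}$ with the following properties.*

1. *Every $M_j(w)$ maps $\Lambda_j$ into itself and does not increase norms.*
2. *Every nonzero vector of $\Lambda_j$ has norm at least $1$.*
3. *The set $\Omega_j=\{x\in\Lambda_j: |x|\le1\}$ is invariant, spans $\mathbb Q^{d_j}$, and has at most $3^{d_j}$ elements.*

*Proof.* Let $\Lambda_j$ be generated by the rows of the finitely many matrices $M_j(w)$, which include the identity. Define $|x|=c\cdot\max_w\|xM_j(w)\|_2$, with $c$ chosen so that a shortest nonzero lattice vector has norm $1$. This gives items 1 and 2, and the invariance of $\Omega_j$.

The span of $\Omega_j$ is invariant and nonzero, so it is the whole space. For distinct $x,y\in\Omega_j$, the nonzero vector $(x-y)/3$ has norm at most $2/3$, so it is not in $\Lambda_j$. Hence the elements of $\Omega_j$ are distinct modulo $3\Lambda_j$. ∎

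The transposed matrices also generate a finite irreducible monoid. So each block $M_k$ has an invariant spanning set $\Gamma_k$ of at most $3^{d_k}$ *column* vectors.

For $\widehat M$, take the direct sum $\Lambda$ of the lattices and the maximum $|\cdot|$ of the norms. Then items 1–3 hold in dimension $n$, with $\Omega=\Omega_1\times\dots\times\Omega_\ell$. A matrix is determined by its action on a basis chosen from $\Omega$. This recovers the bound $|\widehat M(\Sigma^*)|\le3^{n^2}$ of [5, 15].

### 3.2 Reducing to the Diagonal Using Marks

Let $T$ be a set of positions in a word $w$, which we call *marks*. Write $w=v_0a_1v_1\cdots a_mv_m$, where $a_1,\dots,a_m$ are the marked letters. A *$T$-variant* of $w$ is a word
$$v_0'a_1v_1'\cdots a_mv_m'\qquad\text{with }\widehat M(v_i')=\widehat M(v_i)\text{ for all }i.$$
If $T\subseteq T'$, then every $T'$-variant is a $T$-variant. In this subsection we prove:

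**Proposition 7.** *Every word $w$ has a set $T$ of at most $9^n$ marks such that $M(w')=M(w)$ holds for all $T$-variants $w'$ of $w$.*

Let $V_j$ be the space of rows that vanish on the blocks before $j$. Let $W_k$ be the space of columns that vanish on the blocks after $k$. Put $V_{\ell+1}=W_0=\{0\}$. We pad vectors of a single block with zeros. For $\xi\in\Omega_j$ and $\eta\in\Gamma_k$ define
$$V_j(\xi)=\mathbb Q\xi+V_{j+1},\qquad W_k(\eta)=\mathbb Q\eta+W_{k-1}.$$
By triangularity, every word $u$ satisfies
$$V_j(\xi)\,M(u)\subseteq V_j(\xi M_j(u)),\qquad M(u)\,W_k(\eta)\subseteq W_k(M_k(u)\eta).\tag{1}$$

Define a graph $\mathcal G_{j,k}$ with vertex set $\Omega_j\times\Gamma_k$. For all $\xi\in\Omega_j$, $\eta\in\Gamma_k$ and $a\in\Sigma$ it has an edge
$$(\xi,\;M_k(a)\eta)\xrightarrow{\ a\ }(\xi M_j(a),\;\eta).$$
For any word $v$, these edges form a path labelled $v$ from $(\xi,M_k(v)\eta)$ to $(\xi M_j(v),\eta)$. We call it the *$(\xi,\eta)$-path* of $v$. The next lemma concerns paths that stay in one strongly connected component (SCC).

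**Lemma 8.** *Suppose that the $(\xi,\eta)$-path of $v$ lies in an SCC of $\mathcal G_{j,k}$, and that $\widehat M(v')=\widehat M(v)$. Then there are $x\in\xi+V_{j+1}$ and $y\in\eta+W_{k-1}$ with $x\,(M(v')-M(v))\,y=0$.*

*Proof.* Put $\Delta=M(v')-M(v)$ and $\eta'=M_k(v)\eta$. Let $z$ label a path from the last vertex back to the first. Then
$$\xi M_j(vz)=\xi,\qquad M_k(z)\eta'=\eta,\qquad M_k(vz)\eta'=\eta'.$$
Choose $h\ge1$ such that $E=M(vz)^h$ is idempotent, and put $C=M(z)M(vz)^{h-1}E$. Then $EM(v)C=E$, so
$$EM(v')C=E+E\Delta C.$$
The left-hand side belongs to $M(\Sigma^*)$ and is therefore torsion. The matrix $E\Delta C$ is nilpotent, because $\Delta$ has zero diagonal blocks. Lemma 3 gives $E\Delta C=0$. Take $x=\xi E$ and $y=C\eta'$. By the three equations above, $x\in\xi+V_{j+1}$ and $y\in\eta+W_{k-1}$. ∎

We say that $T$ *secures* a pair of spaces $(V,W)$ in $w$ if $xM(w')y=xM(w)y$ holds for all $x\in V$, all $y\in W$ and all $T$-variants $w'$. Adding marks preserves this property. If $T$ secures $(V,W)$ and $(V',W)$, then it secures $(V+V',W)$, and symmetrically for columns. Define
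$$c(j,k)=9^{\,d_{j+1}+\dots+d_{k-1}}\quad\text{if }j<k,\qquad c(j,k)=0\quad\text{if }j\ge k.$$

**Lemma 9.** *Let $\xi\in\Omega_j$ and $\eta\in\Gamma_k$. Suppose that $p$ distinct rows and $q$ distinct columns occur on the $(\xi,\eta)$-path of $w$. Then some set of at most $pq\cdot c(j,k)$ marks secures $(V_j(\xi),W_k(\eta))$ in $w$.*

*Proof.* We use induction on $k-j$. If $j\ge k$, then for $x\in V_j$ and $y\in W_k$ the value $xM(w)y$ depends only on $\widehat M(w)$. So no marks are needed.

Let $j<k$. Mark the letters at which the path changes its SCC. There are fewer than $pq$ of them. They split the word as $w=v_0a_1v_1\cdots a_mv_m$. The part of the path labelled by $v_i$ is the $(\xi_i,\eta_i)$-path of $v_i$, for some $\xi_i$ and $\eta_i$. Let it contain $p_i$ distinct rows and $q_i$ distinct columns. Different parts lie in different SCCs, and the whole path has at most $pq$ distinct vertices. Hence
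$$\sum_i p_i\le pq\qquad\text{and}\qquad\sum_iq_i\le pq.\tag{2}$$

Inside each $v_i$ we add two kinds of marks, using the induction hypothesis.

- For each $\xi'$ in a basis chosen from $\Omega_{j+1}$, we secure $(V_{j+1}(\xi'),W_k(\eta_i))$ in $v_i$. The $(\xi',\eta_i)$-path of $v_i$ has at most $3^{d_{j+1}}$ rows and the same $q_i$ columns as before. Together these marks secure $(V_{j+1},W_k(\eta_i))$.
- Symmetrically, using a basis chosen from $\Gamma_{k-1}$, we secure $(V_j(\xi_i),W_{k-1})$ in $v_i$.

Let $T$ be the set of all marks. By (2),
$$|T|\le pq\,\Big(1+d_{j+1}3^{d_{j+1}}c(j+1,k)+d_{k-1}3^{d_{k-1}}c(j,k-1)\Big).$$
If $k=j+1$, the bracket equals $1=c(j,k)$. Otherwise, since $d\,3^d\le9^d/3$ for all $d\ge1$, the bracket is at most $1+\frac23c(j,k)\le c(j,k)$.

It remains to show that $T$ secures $(V_j(\xi),W_k(\eta))$. A $T$-variant has the form $w'=v_0'a_1v_1'\cdots a_mv_m'$, where $v_i'$ is a variant of $v_i$ with respect to the marks inside $v_i$. Put $\Delta_i=M(v_i')-M(v_i)$. The bilinear form $(x,y)\mapsto x\Delta_iy$ vanishes on $V_{j+1}\times W_k(\eta_i)$ and on $V_j(\xi_i)\times W_{k-1}$. By Lemma 8, it also vanishes on some pair in $(\xi_i+V_{j+1})\times(\eta_i+W_{k-1})$. So it vanishes on all of $V_j(\xi_i)\times W_k(\eta_i)$.

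Now consider the telescoping sum
$$M(w')-M(w)=\sum_{i=0}^m M(v_0'a_1\cdots v_{i-1}'a_i)\;\Delta_i\;M(a_{i+1}v_{i+1}\cdots a_mv_m).$$
The prefix in the $i$th term has the same diagonal as the corresponding prefix of $w$. By (1), it maps $V_j(\xi)$ into $V_j(\xi_i)$, and the suffix maps $W_k(\eta)$ into $W_k(\eta_i)$. Hence every term vanishes on $V_j(\xi)\times W_k(\eta)$. ∎

*Proof of Proposition 7.* If $\ell=1$, take $T=\emptyset$. Otherwise apply Lemma 9 with $j=1$ and $k=\ell$, for all $\xi$ in a basis chosen from $\Omega_1$ and all $\eta$ in a basis chosen from $\Gamma_\ell$. The union of the marks secures $(V_1,W_\ell)$, and these are the full spaces. The number of marks is at most $d_1d_\ell\,3^{d_1+d_\ell}\,c(1,\ell)\le9^n$. ∎

**Example 10.** In Example 1 the blocks have dimension one, and $\widehat M(w)$ depends only on the least index of a letter in $w$. So $\operatorname{diam}(\widehat M)=1$, and every word has a $T$-variant of length at most $2|T|+1$. Hence Proposition 7 needs at least $(2^{n-2}-1)/2$ marks for some word. Only the base $9$ can be improved.

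### 3.3 Shortening Diagonal Products Using Ellipsoids

Put $\varepsilon=\frac1{40n}$ and $\kappa=2+41n^2\ln n$. In this subsection we prove:

**Proposition 11.** *If $\widehat M$ is finite, then $\operatorname{diam}(\widehat M)\le2\kappa^n(R+1)+1$.*

For the proof we may assume $M=\widehat M$. We use the lattice $\Lambda$, the norm $|\cdot|$ and the set $\Omega$ from Section 3.1.

Call a nonzero subspace $X\subseteq\mathbb Q^n$ *admissible* if it is spanned by vectors from $\Omega$. The row space of a nonzero $M(w)$ is admissible, as it is spanned by $\Omega M(w)$. Let $B(X)$ be the unit ball of $|\cdot|$ in the real span of $X$, and let $\mathcal E(X)$ be an ellipsoid of maximum volume in $B(X)$. Normalise volumes in this span so that $\Lambda\cap X$ has covolume $1$, and define
$$\nu(X)=\operatorname{vol}\mathcal E(X).$$

**Lemma 12.** *Let $X$ be admissible of dimension $\rho$.*

1. *We have $(2/\rho)^\rho\le\nu(X)\le2^\rho$.*
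2. *Suppose that $M(v)$ is injective on $X$. Then $X'=XM(v)$ is admissible and $\nu(X')\ge\iota\cdot\nu(X)$, where $\iota\geq1$ is the index of $(\Lambda\cap X)M(v)$ in $\Lambda\cap X'$.*

*Proof.* The interior of $B(X)$ contains no nonzero lattice point, so Minkowski's theorem gives the upper bound. Let $x_1,\dots,x_\rho\in\Omega$ be a basis of $X$. By the Cauchy–Schwarz inequality, the ellipsoid $\{\sum_ic_ix_i:\sum_ic_i^2\le1/\rho\}$ lies in $B(X)$. It contains the box given by $|c_i|\le1/\rho$, whose volume is at least $(2/\rho)^\rho$.

For item 2, the space $X'$ is spanned by the vectors $x_iM(v)\in\Omega$. The ellipsoid $\mathcal E(X)M(v)$ lies in $B(X')$ and has volume $\iota\cdot\nu(X)$. ∎

The next lemma is the trace test announced in the introduction.

**Lemma 13.** *Let $X,X'$ be admissible of dimension $\rho$, with $\nu(X')\le(1+\varepsilon)\nu(X)$. Let $F,G:X\to X'$ be bijections that are restrictions of matrices in $M(\Sigma^*)$. Then the trace of $GF^{-1}$ is an integer in $[-\rho,\rho]$, and it equals $\rho$ only if $G=F$.*

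*Proof.* Since $1+\varepsilon<2$, Lemma 12(2) shows that $F$ and $G$ both map $\Lambda\cap X$ *onto* $\Lambda\cap X'$. So $Z=GF^{-1}$ is an automorphism of the lattice $\Lambda\cap X$. Its trace is an integer, and $|\det Z|=1$.

Write $\mathcal E=\mathcal E(X)$. We work in coordinates in which $\mathcal E$ is the unit ball of the Euclidean norm $\|\cdot\|$. Let $\|\cdot\|_{\mathrm F}$ be the corresponding Frobenius norm. The convex body $K=B(X')F^{-1}$ contains both $\mathcal E$ and $\mathcal EZ$. Since $F$ preserves normalised volumes, every ellipsoid in $K$ has volume at most $(1+\varepsilon)\operatorname{vol}\mathcal E$.

Write $Z=UP$, where $U$ is orthogonal and $P$ is symmetric positive definite with eigenvalues $\sigma_1,\dots,\sigma_\rho$. Then $\mathcal EP=\mathcal EZ\subseteq K$. By convexity, $K$ contains the ellipsoid $\mathcal E\cdot\frac12(I+P)$. Therefore
$$\prod_i\frac{1+\sigma_i}2\le1+\varepsilon,\qquad\text{while}\qquad\prod_i\sigma_i=1.$$
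Put $\tau_i=\sigma_i+\sigma_i^{-1}-2\ge0$. We obtain
$$1+\frac14\sum_i\tau_i\;\le\;\prod_i\Big(1+\frac{\tau_i}4\Big)\;=\;\prod_i\frac{(1+\sigma_i)^2}{4\sigma_i}\;\le\;(1+\varepsilon)^2.$$
As $\varepsilon\le1/40$, it follows that $\sum_i\tau_i\le8.1\,\varepsilon$, and so
$$\sum_i(\sigma_i^2+\sigma_i^{-2}-2)=\sum_i\tau_i(\tau_i+4)\le35\,\varepsilon<\frac1n.$$
The AM–GM inequality gives $\sum_i\sigma_i^{-2}\ge\rho$. Hence $\|Z\|_{\mathrm F}^2=\sum_i\sigma_i^2<\rho+1/n$. For both choices of sign we get
$$0\;\le\;\|Z\mp I\|_{\mathrm F}^2\;<\;2(\rho\mp\operatorname{tr}Z)+\frac1n.\tag{3}$$
Since the trace is an integer, $|\operatorname{tr}Z|\le\rho$.

Suppose that $\operatorname{tr}Z=\rho$. Then (3) gives $\|Z-I\|_{\mathrm F}<1/\sqrt n$. Let $x\in\Omega\cap X$. By John's theorem, $\|x\|\le\sqrt\rho$. Using $\mathcal E\subseteq B(X)$, we have
$$|xZ-x|\;\le\;\|xZ-x\|\;<\;\sqrt{\rho/n}\;\le\;1.$$
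But $xZ-x$ is a lattice vector, so it is zero. Since $\Omega\cap X$ spans $X$, we conclude that $Z=I$. ∎

For $0\le\rho\le n$, let $L(\rho)$ be the maximum depth of a word of rank at least $\rho$. Put $L(n+1)=0$.

**Lemma 14.** *Let $X$ be admissible of dimension $\rho$. Suppose that $M(v)$ is injective on $X$ and that $\nu(XM(v))\le(1+\varepsilon)\nu(X)$. Then there is a word of length at most $R+L(\rho+1)$ whose matrix agrees with $M(v)$ on $X$.*

*Proof.* If $v$ has rank greater than $\rho$, then its depth is at most $L(\rho+1)$, and we are done. Otherwise $v$ has rank $\rho$. Write $v=v_0u$, where $u$ is the shortest suffix of rank $\rho$. Either $u$ is empty, or it is a letter followed by a word of rank greater than $\rho$. So $u$ has depth at most $L(\rho+1)+1$.

The row space of $M(u)$ contains $X'=XM(v)$ and has the same dimension, so it equals $X'$. Let $F:X\to X'$ be the restriction of $M(v)$. For every word $s$ we can thus define
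$$Z(s):X\to X,\qquad x\mapsto xM(s)M(u)F^{-1}.$$
In a fixed basis of $X$, the entries of $Z(s)$ are linear functions of the entries of $M(s)$. So
$$\det Z(s)\cdot\prod_{i=-\rho}^{\rho-1}\big(\operatorname{tr}Z(s)-i\big)$$
is a polynomial of degree at most $3\rho$ in the entries of $M(s)$. It is nonzero for $s=v_0$, because $Z(v_0)=I$. By Lemma 4, it is nonzero for some $s$ with $|s|<R$.

For this $s$, the restriction $G$ of $M(su)$ is a bijection from $X$ to $X'$, and the trace of $GF^{-1}=Z(s)$ is not in $\{-\rho,\dots,\rho-1\}$. Lemma 13 gives $G=F$. It remains to replace $u$ in $su$ by a shortest word with the same matrix. ∎

*Proof of Proposition 11.* Let $w$ have rank $\rho\ge1$. Let $X_t$ be the row space of the matrix of its prefix of length $t$. Let $s_1$ be the least $t$ with $\dim X_t=\rho$. The prefix of length $s_1$ is empty, or it is a word of rank greater than $\rho$ followed by a letter. So its depth is at most $L(\rho+1)+1$.

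From position $s_1$ onwards, each letter maps $X_t$ bijectively onto $X_{t+1}$. By Lemma 12(2), the sequence $\nu(X_t)$ is nondecreasing there. We cut it greedily into intervals. Given $s_i$, let $t_i$ be the largest $t\le|w|$ with $\nu(X_t)\le(1+\varepsilon)\nu(X_{s_i})$. If $t_i<|w|$, continue with $s_{i+1}=t_i+1$.

Suppose this produces $k$ intervals. We have $\nu(X_{s_{i+1}})>(1+\varepsilon)\nu(X_{s_i})$ for $i<k$. So Lemma 12(1) gives $(1+\varepsilon)^{k-1}\le n^n$. Since $\ln(1+\varepsilon)\ge1/(41n)$, we get $k+1\le\kappa$.

Replace the factor between positions $s_i$ and $t_i$ by the word that Lemma 14 provides for $X=X_{s_i}$. This does not change the product, because the rows of the preceding prefix lie in $X_{s_i}$. Counting the initial prefix, the $k$ factors and the $k-1$ letters between them, we obtain
$$L(\rho)\;\le\;L(\rho+1)+1+k\big(R+L(\rho+1)\big)+k-1\;\le\;\kappa\,\big(L(\rho+1)+R+1\big).$$
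As $\kappa\ge2$, it follows that $L(1)\le(\kappa+\dots+\kappa^n)(R+1)\le2\kappa^n(R+1)$. Finally, a word of rank $0$ has the same matrix as its shortest prefix of rank $0$. So $L(0)\le L(1)+1$. ∎

The main result follows by combining the two propositions.

*Proof of Theorem 5.* Given a word, mark it as in Proposition 7. Replace each maximal unmarked factor by a shortest word with the same diagonal. This preserves the product, so
$$\operatorname{diam}(M)\;\le\;9^n+(9^n+1)\operatorname{diam}(\widehat M)\;\le\;9^n+(9^n+1)\big(2\kappa^n(R+1)+1\big).$$
Here $9^n=n^{o(n)}$, $\kappa^n=n^{2n+o(n)}$ and $R\le n^{3n+o(n)}$. ∎

### 3.4 Size and Witnesses of Infiniteness

Let $s(n,m)$ be the maximum size of a finite monoid generated by at most $m$ rational $n\times n$ matrices. For fixed $n$, the result of [2] bounds $s(n,m)$ by a polynomial in $m$ of degree $2^{O(n^2\log n)}$. The optimal degree is $2^{\Theta(n)}$:

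**Corollary 15.** *Let $n\ge2$, $m\ge n-1$ and $K=2^{n-2}$. Then*
$$\frac1{K!}\left\lfloor\frac m{n-1}\right\rfloor^{K}\;\le\;s(n,m)\;\le\;2\cdot3^{n^2}\big(3^{n^2}m\big)^{9^n}.$$

*Proof.* By Proposition 7, a product is determined by a sequence of $k\le9^n$ letters and $k+1$ elements of $\widehat M(\Sigma^*)$. The latter set has at most $3^{n^2}$ elements. Summing over $k$ gives the upper bound.

For the lower bound, put $q=\lfloor m/(n-1)\rfloor$. Take $q$ copies of each letter $a_i$ from Example 1, numbered $c=0,\dots,q-1$. Let copy $c$ add $(K+1)^cx_i$, rather than $x_i$, to the last coordinate. The monoid is still finite. The countdown has $K$ steps, and different multisets of $K$ copy numbers give different top right entries. There are $\binom{K+q-1}{K}\ge q^K/K!$ such multisets. ∎

McNaughton and Zalcstein [9] proved that a finitely generated matrix monoid over a field is finite if all its elements are torsion. Over $\mathbb Q$ it suffices to test short products. The proof is in Appendix A.2.

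**Corollary 16.** *If $M:\Sigma^*\to\mathbb Q^{n\times n}$ is not finite, then there is a word $w$ of length at most $n^{5n+o(n)}$ such that $M(w)$ is not torsion.*

## 4 Discussion

We have shown that the diameter of a finite monoid of rational matrices is $2^{O(n\log n)}$, the order that Weber and Seidl [17] obtained for nonnegative integer matrices. In particular, a weighted automaton over $\mathbb Q$ with $n$ states and finitely many values attains each value on a word of length $2^{O(n\log n)}$. By restriction of scalars, Theorem 5 extends to a number field of degree $e$, with $en$ in place of $n$. Rotations of the plane show that no bound in terms of $n$ exists over $\mathbb R$.

We have not closed the gap to the lower bound $2^{n+\Theta(\sqrt{n\log n})}$ of [10]. By Proposition 7, reducibility costs only a factor of $2^{O(n)}$, so the gap lies entirely in the block diagonal case. There the factor $\log n$ enters twice: through the number $R$ of monomials, and through the factor $\kappa$ paid at each rank.

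Our bounds also leave open the complexity of deciding finiteness, which was recently shown to be in PSPACE [1]. That proof bounds the bit size of the entries of products rather than their length.

Is the diameter of every finite monoid of rational $n\times n$ matrices $2^{O(n)}$?

## A Missing Proofs

### A.1 Proof From Section 2

*Proof of Lemma 4.* There are $R$ monomials of degree at most $3n$ in $n^2$ variables. Let $e(v)\in\mathbb Q^R$ list their values at $M(v)$. The entries of $M(va)$ are linear in those of $M(v)$, so there are matrices $T_a$ with $e(va)=e(v)T_a$ for all $v$.

Let $U_i$ be the span of $\{e(v):|v|\le i\}$. Then $\dim U_0=1$ and $U_{i+1}=U_i+\sum_aU_iT_a$. So the chain increases strictly until it becomes constant, and $U_{R-1}$ contains every $e(v)$. The value $\theta(M(v))$ is a linear function of $e(v)$. If it vanishes on all words of length less than $R$, then it vanishes on all words. ∎

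### A.2 Proof From Section 3.4

*Proof of Corollary 16.* Suppose first that some product has a trace outside $\{-n,\dots,n\}$. Apply Lemma 4 to the polynomial $\prod_{i=-n}^n(\operatorname{tr}M(v)-i)$, of degree $2n+1\le3n$. This yields such a product of length less than $R$, and it is not torsion.

Now suppose that all traces lie in $\{-n,\dots,n\}$. We first show that $\widehat M$ is finite, by the argument of [13]. Let $\mathcal A$ be the algebra spanned by $\widehat M(\Sigma^*)$. It acts faithfully and completely reducibly, so its radical is zero. If $C\in\mathcal A$ satisfies $\operatorname{tr}(CA)=0$ for all $A\in\mathcal A$, then the right ideal $C\mathcal A$ consists of nilpotent matrices, and so $C=0$. Hence an element of $\widehat M(\Sigma^*)$ is determined by the traces of its products with a basis of $\mathcal A$ chosen from $\widehat M(\Sigma^*)$. These traces take finitely many values, so $\widehat M$ is finite. In particular, all eigenvalues of all products have absolute value at most $1$.

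By [9], some $M(w)$ is not torsion. Replacing $w$ by a power, we may assume that $D=\widehat M(w)$ is idempotent. Let $r$ be its rank. Choose a word $f$ with $\widehat M(f)=D$ and $|f|\le\operatorname{diam}(\widehat M)$. If $M(f)$ is not torsion, we are done by Proposition 11. Otherwise, since its eigenvalues lie in $\{0,1\}$, the matrix $E=M(f)^n$ is idempotent. It has diagonal $D$ and rank $r$.

Put $A=M(w)^n$. We claim that $EAE\ne E$ or $EA^2E\neq E$. Let $E'$ be the spectral projection of $M(w)$ for the eigenvalue $1$. It is a polynomial in $M(w)$, has diagonal $D$ and rank $r$, and satisfies $E'A=AE'=A$. The matrix $Q=E'EE'$ also has diagonal $D$, hence rank $r$. So $Q$ is invertible in the algebra $E'\,\mathbb Q^{n\times n}E'$. We have $QA^iQ=E'(EA^iE)E'$ for $i\ge1$. If the claim were false, then $QAQ=QA^2Q$, and so $A=A^2$. This contradicts the choice of $w$.

By the claim, there is a word $u$ with $\operatorname{tr}(EM(u)E)=r$ and with some entry $(EM(u)E-E)_{p,q}$ nonzero. Apply Lemma 4 to the polynomial
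$$(EM(u)E-E)_{p,q}\cdot\prod_{i=-r}^{r-1}\big(\operatorname{tr}(EM(u)E)-i\big),$$
of degree at most $2r+1\le3n$. We obtain a word $u$ with $|u|<R$ on which it is nonzero.

The matrix $EM(u)E$ has rank at most $r$, an integer trace, and eigenvalues of absolute value at most $1$. So its trace is $r$, and it is unipotent on the row space of $E$. Thus it equals $E+N$ with $N=ENE$ nilpotent and nonzero. By Lemma 3, it is not torsion. It is the matrix of the word $f^nuf^n$, whose length is at most $2n\operatorname{diam}(\widehat M)+R\le n^{5n+o(n)}$. ∎
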